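\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Einit}{E_{\mathrm{init}}}

\title{A short proof that solution sets of equations\\ over free groups are EDT0L}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciobanu, Diekert and Elder proved that the solutions in reduced words of an equation over a free group form an EDT0L language, described by an automaton that can be computed in space $O(n\log n)$. We give a short, self-contained proof with a single kind of compression step. A counting argument keeps the equation of linear length, a rounding argument turns the steps into a finite automaton, and reducedness is checked only at the end. The same construction covers Boolean formulae with rational constraints over free products of free groups, finite groups and free monoids with involution.
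\end{abstract}

\section*{Introduction and main results}

Makanin \cite{Mak} showed that solvability of equations in free groups is decidable, and Razborov \cite{Raz} described their solution sets. Ciobanu, Diekert and Elder \cite{CDE15,CDE16} found a description in terms of formal languages: the solutions in reduced words are the images of one letter under a rational set of endomorphisms of a free monoid. Such languages are called EDT0L. A result of this kind had been obtained for quadratic word equations in \cite{FMS}.

Their proof builds on Je\.z's recompression method \cite{Jez16} and on its extension to free groups by Diekert, Je\.z and Plandowski \cite{DJP}. It alternates a randomised pair compression with a block compression, which is a loop running in partially commutative monoids with typed variables. Free products need a second block compression and an encoding of self-involuting letters. Constraints are maintained throughout. The proof below uses none of these devices.

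We now state the results. Let $A$ consist of the basis elements of a finitely generated free group $F$ and their inverses, with involution $\ov a=a^{-1}$. Let $\Omega$ be a finite set of variables with involution. An \emph{equation} is a pair $(U,V)$ of words over $A\cup\Omega$. A \emph{solution in reduced words} assigns a freely reduced word $\sigma(X)\in A^*$ to each variable, so that $\sigma(\ov X)=\ov{\sigma(X)}$ and $\sigma(U)=\sigma(V)$ in $F$. The symbol $\#$ is a separator.

\begin{theorem}[\cite{CDE15}]\label{thm:free}
Let $(U,V)$ be an equation over $F$, let $\{X_1,\dots,X_k\}\subseteq\Omega$, and put $n=|A|+|\Omega|+|UV|$. The language
\[
\Sol(U,V)=\{\sigma(X_1)\#\cdots\#\sigma(X_k)\mid \sigma\text{ is a solution in reduced words}\}
\]
is EDT0L. An NFA $\cA$ with $\Sol(U,V)=\{\varphi(\#)\mid\varphi\in L(\cA)\}$ can be computed in space $O(n\log n)$.
\end{theorem}

Our algorithm is deterministic. Guessing an accepting path instead of printing $\cA$ decides solvability in $\mathsf{NSPACE}(n\log n)$.

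More generally, let $\F$ be a finitely generated free product of free groups, finite groups and free monoids with involution. Its standard generating set $A$ and its reduced words are recalled in Section~\ref{sec:products}. Let $\Phi$ be a Boolean formula whose atoms are equations over $\F$ and \emph{rational constraints}. As in \cite{CDE15}, a constraint is a condition $\rho\sigma(X)=m$, where $\rho:A^*\to N$ is a given homomorphism to a finite monoid. Elements of $N$ are assumed to be stored, recognised and multiplied in space $O(\log|N|)$. Define $\Sol(\Phi)$ in the same way as $\Sol(U,V)$.

\begin{theorem}[\cite{CDE15}]\label{thm:prod}
The language $\Sol(\Phi)$ is EDT0L. With $n=|A|+|\Omega|+|\Phi|$, an NFA $\cA$ with $\Sol(\Phi)=\{\varphi(\#)\mid\varphi\in L(\cA)\}$ can be computed in space $O(n\log n+n\log|N|)$.
\end{theorem}

In \cite{CDE15} this bound is stated as quasi-linear in $\|\Phi\|=|\Phi|+(|A|+|\Omega|)(1+\log|N|)$. Our bound is quasi-linear in $\|\Phi\|$ if $|N|$ is polynomial in $\|\Phi\|$. It is so for every $N$ if $|\Phi|\in O(|A|+|\Omega|)$, for instance if $\Omega$ includes one auxiliary variable per symbol of $\Phi$, as used for triangulation. The construction in \cite{CDE15} also stores an element of $N$ for each of $\Theta(n)$ letters, so it has the same term $n\log|N|$. For long formulae with few variables and very large $N$, we obtain space quasi-linear in $\|\Phi\|$ only under the textbook convention for EDT0L systems, which discards words containing nonterminals (Proposition~\ref{prop:large}). This point does not affect Theorem~\ref{thm:free}.

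The closest earlier work is \cite{DJP}. From there we take the compression of the blocks formed by one pair $ab$ and its mirror image, the expansion of letters that have left the equation, and termination by weight. That paper works with equations of quadratic length and labels arcs by linear Diophantine systems. Three observations turn its compression step into a proof of the theorems above.
\begin{enumerate}
\item If every variable occurs at most three times, then a system longer than $15n$ has a pair whose compression saves more than it costs (Lemma~\ref{lem:count}). Compressing a frequent pair is a familiar device in recompression, see \cite{Jez20}. The linear bound comes from comparing the saving of each pair with its own cost.
\item The Diophantine system of a step can be solved by a walk in a small box (Lemma~\ref{lem:walk}). This is a weak form of the Steinitz lemma, used as in Eisenbrand and Weismantel \cite{EW}. For other automata solving such systems see \cite{BC,Die}.
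\item An automaton for \emph{all} solutions of a word equation can be filtered afterwards, so compression may ignore constraints and reducedness. This is the classical closure of EDT0L under intersection with regular languages, applied to solution sets also in \cite{CE}.
\end{enumerate}
The reductions from groups and free products to free monoids are the standard ones \cite{DGH,CDE15}; we include their proofs. Section~\ref{sec:free} proves Theorem~\ref{thm:free}, and Section~\ref{sec:prod} proves Theorem~\ref{thm:prod}.

\section{Preliminaries}

\subsection{Words, involutions and blocks}

The empty word is $1$. An involution $x\mapsto\ov x$ of an alphabet extends to words by $\ov{x_1\cdots x_l}=\ov{x_l}\cdots\ov{x_1}$. A \emph{morphism} is a homomorphism that commutes with the involution. Constants may satisfy $a=\ov a$. For variables we assume $X\ne\ov X$, since a self-involuting variable can be simulated by the equation $X=\ov X$. Homomorphisms act on tuples of words componentwise, and $|E|$ is the total length of a tuple $E$.

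Let $B$ be an alphabet of constants with involution. A \emph{class} is a set $\{ab,\ov b\,\ov a\}$ with $a,b\in B$. The classes partition the words of length two. Let $G$ be a class or the empty set. A \emph{$G$-word} is a word over $B$, possibly empty, all of whose factors of length two lie in $G$.

Cutting a word between all adjacent symbols $x,y$ with $xy\notin G$ splits it into its \emph{blocks}. We allow the word to contain variables, so a block is a nonempty $G$-word or a single variable. The blocks of $\ov w$ are the involutes of the blocks of $w$, in reverse order.

Call $G$ \emph{periodic} if it has the form $\{xx,\ov x\,\ov x\}$ or $\{xy,yx\}$. For a word $q$ of length $2$ or $3$ and $z\in\N$, put $q[z]=p^zq$, where $p$ consists of the first two letters of $q$.

\begin{lemma}\label{lem:blocks}
If $G$ is not periodic, then every $G$-word has length at most $3$. If $G$ is periodic, then:
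\begin{enumerate}
\item a nonempty $G$-word is determined by its first letter and its length;
\item the $G$-words of length at least $2$ are the words $q[z]$, where $q$ is a $G$-word of length $2$ or $3$;
\item such a word $q[z]$ has the same first and last letters as $q$, and $\ov{q[z]}=\ov q[z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $x_1x_2x_3x_4$ is a $G$-word. As $|G|\le2$, two of its three factors of length two coincide. If they are consecutive, then $G$ contains a square $xx$. Otherwise $x_1=x_3\neq x_2$ and $G=\{x_1x_2,x_2x_1\}$. In both cases $G$ is periodic.

If $G$ is periodic, then each letter $x$ has at most one $y$ with $xy\in G$, and then also $yx\in G$. So the $G$-words starting with $x$ are prefixes of $xyxy\cdots$, and all these prefixes are $G$-words. This gives all assertions except the last identity, whose two sides are $G$-words with the same first letter and length.
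\end{proof}

\subsection{NFAs and EDT0L languages}

Our nondeterministic finite automata (NFAs) have transitions labelled by endomorphisms of a free monoid $C^*$. These need not respect any involution. A path with labels $h_1,\dots,h_t$ has the label $h_1\cdots h_t$, in which $h_t$ is applied first. The set $L(\cA)$ consists of the labels of paths from initial to final states. Following \cite{Asv,CDE15}, a language is \emph{EDT0L} if it equals $\{\varphi(\#)\mid\varphi\in L(\cA)\}$ for such an NFA and a letter $\#\in C$. Space bounds refer to the work tape; the output is write-only.

\subsection{Linear Diophantine systems}

\begin{lemma}\label{lem:walk}
Let $M\in\Z^{m\times s}$ have columns $M_1,\dots,M_s$, let $d\in\Z^m$, and let $D\ge|d_i|+\sum_j|M_{ij}|$ for all $i$. Then $z\in\N^s$ satisfies $Mz=d$ if and only if there is a walk from $0$ to $d$ inside $[-D,D]^m$ consisting of $z_j$ steps $M_j$ for each $j$.
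\end{lemma}

\begin{proof}
Such a walk ends at $Mz$, which proves one direction. Now let $Mz=d$. Schedule the steps with index $j$ at the times $1/z_j,2/z_j,\dots,1$, and perform all steps in order of time, breaking ties arbitrarily. After a step at time $t$, the number $z'_j$ of steps made with index $j$ satisfies $tz_j-1\le z'_j\le tz_j$. The current position $Mz'=td+M(z'-tz)$ therefore lies in the box.
\end{proof}

\section{Proof of Theorem~\ref{thm:free}}\label{sec:free}

\subsection{Preprocessing}\label{sec:pre}

Both theorems follow from a statement about \emph{word equations}. Here $A$ is any finite alphabet with involution. A solution is a morphism $\sigma:(A\cup\Omega)^*\to A^*$ that fixes $A$ and makes the two sides identical words.

\begin{proposition}\label{prop:main}
Let $S$ be a system of word equations over $A\cup\Omega$, and let $n$ bound $|A|$, $|\Omega|$, the number of equations and their total length. Let $\nu:A^*\to T$ be a homomorphism to a finite monoid whose elements are stored in $b$ bits. Fix $\{X_1,\dots,X_k\}\subseteq\Omega$ and a \emph{test}, that is, a condition on tuples in $T^\Omega$. Then there is an NFA $\cA$, over an alphabet $C$ of size $O(n)$ depending only on $A$ and $n$, such that $\{\varphi(\#)\mid\varphi\in L(\cA)\}$ equals
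\[
\{\sigma(X_1)\#\cdots\#\sigma(X_k)\mid\sigma\text{ solves $S$ and $(\nu\sigma(X))_{X\in\Omega}$ passes the test}\}.
\]
It can be computed in space $O(n\log n+nb)$, provided that this space suffices to recognise and multiply elements of $T$ and to evaluate the test.
\end{proposition}

To deduce Theorem~\ref{thm:free}, write $U\ov V=x_1\cdots x_l$ with $x_i\in A\cup\Omega$. Using fresh variables, let $S$ consist of $Y_0=1$, $Y_l=1$ and
\[
Y_{i-1}=P_iR_i,\qquad x_i=\ov{R_i}\,Q_i,\qquad Y_i=P_iQ_i\qquad(1\le i\le l).
\]
These word equations imply $Y_i=Y_{i-1}x_i$ in $F$, and hence $U=V$ in $F$. Conversely, a solution $\sigma$ of $(U,V)$ in reduced words extends to a solution of $S$. Take for $Y_i$ the reduced form of $\sigma(x_1\cdots x_i)$, and for $R_i$ the suffix of $Y_{i-1}$ that cancels against $\sigma(x_i)$.

It remains to test that the original variables have reduced values. Let $T_{\mathrm{red}}=\{1,0\}\cup(A\times A)$ be the monoid with identity $1$ and zero $0$ in which $(a,a')(c,c')$ is $(a,c')$ if $a'c$ is reduced, and $0$ otherwise. With $\nu(a)=(a,a)$, a word $w$ is reduced exactly when $\nu(w)\ne0$. Elements of $T_{\mathrm{red}}$ take $O(\log n)$ bits, so Theorem~\ref{thm:free} follows.

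The rest of this section proves Proposition~\ref{prop:main}.

\subsection{The initial system}

Add to $S$ the equation $X=X$ for every $X\in\Omega$. Then, for each pair $\{X,\ov X\}$, replace its $j$-th occurrence by a new variable $X^{(j)}$ or by $\ov{X^{(j)}}$, as appropriate, and link consecutive copies by equations $X^{(j)}=X^{(j+1)}$. Let $\cX$ be the new set of variables. Counting a variable together with its involute, \emph{every variable now occurs at most three times}.

List the sides of the equations as a tuple $\Einit=(W_1,\dots,W_r)$, so that the equations are $W_{2i-1}=W_{2i}$. For $X\in\Omega$, let $i(X)$ be the index of the left side of the former equation $X=X$. The solutions of $S$ are exactly the maps $X\mapsto\sigma(W_{i(X)})$, where $\sigma$ solves $\Einit$. After multiplying $n$ by a constant, we may assume that $r$, $|\cX|$ and $|\Einit|$ are at most $n$.

\subsection{The directed labelled graph $\cG$}

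Put $K=15n+6$. Let $C$ consist of $A$, the symbol $\#$, $2K$ new self-involuting letters, and $2K$ new pairs of letters $c\ne\ov c$.

A \emph{vertex} of $\cG$ is a tuple $E=(W_1,\dots,W_r)$ of words over $(C\setminus\{\#\})\cup\cX$ with $|E|\le K$. Its \emph{alphabet} $B$ consists of $A$, the constants in $E$, and their involutes. A \emph{solution} of $E$ is a morphism $\sigma:(B\cup\cX)^*\to B^*$ that fixes $B$ and satisfies $\sigma(W_{2i-1})=\sigma(W_{2i})$ for all $i$.

The \emph{initial} vertices are obtained from $\Einit$ by erasing all occurrences of the variables in some set closed under involution. A vertex is \emph{final} if it contains no variables and $W_{2i-1}=W_{2i}$ for all $i$.

\begin{definition}\label{def:arc}
Let $E,E'$ be vertices whose alphabets $B,B'$ satisfy $B\cap B'=A$. Let $h:B'^*\to B^*$ be a morphism fixing $A$, extended by the identity on all other constants and on variables. There is an \emph{arc} $E\xrightarrow{h}E'$ if there are a set $G$, empty or a class over $B$, and a morphism $\tau$ of $(B\cup\cX)^*$ to itself fixing $B$, such that
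\begin{enumerate}
\item[(i)] $h(c)$ is a $G$-word for each $c\in B'$, and each $\tau(X)$ is $uXv$ or $uv$ for some $G$-words $u,v$;
\item[(ii)] $\tau(E)=h(E')$.
\end{enumerate}
\end{definition}

Two vertices may be joined by infinitely many arcs. For example, $\tau(X)=a^j$ and $h(c)=a^{j+1}$ give an arc from $(aX,Xa)$ to $(c,c)$ for every $j$.

\begin{proposition}\label{prop:paths}
The tuples $\sigma(\Einit)$, where $\sigma$ solves $\Einit$, are exactly the tuples $h_1\cdots h_t(E_t)$, where $E_0\xrightarrow{h_1}\cdots\xrightarrow{h_t}E_t$ is a path in $\cG$ from an initial to a final vertex.
\end{proposition}

\begin{proof}[Proof that every path gives a solution]
Consider an arc $E\xrightarrow{h}E'$ and a solution $\sigma'$ of $E'$. Let $\beta$ be the morphism that fixes $B$ and sends $X$ to $h\sigma'(X)$. Then $\beta h=h\sigma'$ on $B'\cup\cX$. Hence $\sigma=\beta\tau$ satisfies
\[
\sigma(E)=\beta h(E')=h\sigma'(E'),
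\]
and in particular it solves $E$. Going backwards along the path, we obtain a solution $\sigma$ of $E_0$ with $\sigma(E_0)=h_1\cdots h_t(E_t)$. Sending the erased variables to $1$ gives a solution of $\Einit$ with the same tuple.
\end{proof}

The converse is proved in Section~\ref{sec:compression}.

\subsection{Construction of the NFA in quasi-linear space}\label{sec:nfa}

We first replace the arcs by finitely many transitions, and then add the test.

\paragraph{Templates.}
A \emph{template} is a tuple $\theta=(E,E',G,h_0,\tau_0)$ as in Definition~\ref{def:arc}, with two changes: condition (ii) is dropped, and the $G$-words $h_0(c),u,v$ in (i) have length at most $3$. These words are the \emph{entries} of $\theta$. The factorisation of each $\tau_0(X)$ is part of the template, and that of $\tau_0(\ov X)$ is its mirror image. Thus every entry $q$ has a partner $\ov q$; an entry $h_0(c)$ with $c=\ov c$ is its own partner. A template takes $O(n\log n)$ bits.

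If $G$ is periodic, give each entry of length $2$ or $3$ an unknown $z_j$, shared only with its partner. Otherwise there are no unknowns. For a vector $z$ of natural numbers, obtain $h_z,\tau_z$ from $h_0,\tau_0$ by replacing each entry $q$ that has an unknown $z_j$ with $q[z_j]$. By Lemma~\ref{lem:blocks}, these are morphisms satisfying (i), and every pair $h,\tau$ satisfying (i) arises from some template in this way.

\begin{lemma}\label{lem:linear}
For each template, the condition $\tau_z(E)=h_z(E')$ is equivalent to a linear system $Mz=d$ with $O(n)$ equations and unknowns, for which Lemma~\ref{lem:walk} holds with $D\in O(n)$. The system can be computed in space $O(n\log n)$.
\end{lemma}

\begin{proof}
If $G$ is not periodic, there are no unknowns, and we take $0=0$ or $0=1$ according to whether the condition holds.

Let $G$ be periodic. Every nonempty occurrence of an entry in $\tau_0(E)$ or $h_0(E')$ lies within one block. Replacing $q$ by $q[z_j]$ preserves its first and last letters. So it lengthens that block by $2z_j$, and changes neither the number of blocks nor their first symbols. A block is determined by its first symbol and its length. Hence $\tau_z(E)=h_z(E')$ holds exactly when, in each component, the sequences of first symbols of blocks agree and corresponding blocks have equal lengths.

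The first requirement does not depend on $z$; if it fails, take $0=1$. The second is one linear equation per block. Both $\tau_0(E)$ and $h_0(E')$ have length $O(n)$, and each occurrence of an entry with an unknown contributes $\pm2$ to one coefficient. So the absolute values of all coefficients and constants sum to $O(n)$, and the nonzero ones can be listed in space $O(n\log n)$.
\end{proof}

\paragraph{Removing the infinite families of arcs.}
For each unknown $z_j$ of a template, define an endomorphism $g_j$ of $C^*$ as follows. If $z_j$ belongs to the entry $h_0(c)$, then $g_j(c)=pc$, where $p$ consists of the first two letters of $h_0(c)$. All other letters are fixed. In particular, $g_j$ is the identity if $z_j$ belongs to $\tau_0$. The maps $g_j$ and $h_0$ move only letters of $B'\setminus A$, so they fix every $p\in B^*$. Therefore
\begin{equation}\label{eq:hz}
h_0\,g_{j_1}\cdots g_{j_l}=h_z\qquad\text{if each index $j$ occurs $z_j$ times among }j_1,\dots,j_l.
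\end{equation}

Keep the vertices of $\cG$ and delete its arcs. For each template $\theta$, add states $(\theta,y)$, where $y$ ranges over the integer points of the box in Lemma~\ref{lem:walk}, and add the transitions
\[
E\xrightarrow{h_0}(\theta,0),\qquad
(\theta,y)\xrightarrow{g_j}(\theta,y+M_j),\qquad
(\theta,d)\xrightarrow{\mathrm{id}}E'.
\]
By Lemmas~\ref{lem:walk} and~\ref{lem:linear} and by \eqref{eq:hz}, the paths from $E$ to $E'$ through new states have exactly the labels of the deleted arcs. So Proposition~\ref{prop:paths} also describes this finite automaton.

\paragraph{Adding the test.}
The states of $\cA$ are the pairs $(s,\mu)$, where $s$ is a state as above and $\mu:C^*\to T$ is a homomorphism, together with one new state, which is the only final state. Each transition $s\xrightarrow{g}s'$ gives the transitions
\[
(s,\mu)\xrightarrow{g}(s',\mu g).
\]
The initial states are the pairs $(E_0,\mu_0)$, where $E_0$ is an initial vertex and $\mu_0$ agrees with $\nu$ on $A$ and sends all other letters to $1$.

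Suppose a path with label $\varphi$ leads from an initial state to $(E,\mu)$, where $E=(W_1,\dots,W_r)$ is a final vertex. By Proposition~\ref{prop:paths}, $\sigma(X)=\varphi(W_{i(X)})$ defines a solution of $S$, and all solutions arise in this way. Since $\mu=\mu_0\varphi$, we have $\nu\sigma(X)=\mu(W_{i(X)})$. So the state $(E,\mu)$ determines whether $\sigma$ passes the test. If it does, add a \emph{last transition} from $(E,\mu)$ to the final state, with label
\[
\#\mapsto W_{i(X_1)}\#\cdots\#W_{i(X_k)}.
\]
All other labels fix $\#$, so $\cA$ defines the language required in Proposition~\ref{prop:main}.

Vertices, templates, points $y$ and labels take $O(n\log n)$ bits, and $\mu$ takes $O(nb)$ bits. We can therefore enumerate the states and print their transitions in space $O(n\log n+nb)$.

\subsection{Compression}\label{sec:compression}

It remains to find a path in $\cG$ for every solution. A \emph{configuration} is a triple $(E,\sigma,\alpha)$ such that:
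\begin{itemize}
\item $E$ is a vertex, with alphabet $B$, that has at most $n$ occurrences of variables and at most three from each pair $\{X,\ov X\}$;
\item $\sigma$ is a solution of $E$ with $\sigma(X)\ne1$ for all variables in $E$;
\item $\alpha:B^*\to A^*$ is a morphism that fixes $A$ and erases no letter.
\end{itemize}
Here a variable is \emph{in $E$} if it or its involute occurs there. The \emph{value} of the configuration is the tuple $\alpha\sigma(E)$. Its \emph{weight} is the sum of $|\alpha\sigma(X)|$ over the variables in $E$.

If $x,y$ are adjacent symbols in a word of $E$, their \emph{seam} is the last letter of $\sigma(x)$ followed by the first letter of $\sigma(y)$. A variable $X$ is \emph{$G$-crossing} if some occurrence of $X$ or $\ov X$ has a seam in $G$ with one of its neighbours.

\begin{lemma}[One step]\label{lem:step}
Let $(E,\sigma,\alpha)$ be a configuration, and let $G$ be a class or empty. Let $\cY$ be a set of variables in $E$ that is closed under involution and contains all $G$-crossing variables. Suppose that $E$ has $e$ occurrences of factors from $G$ and $o$ occurrences of variables from $\cY$, and that $|E|+2o-e\le K$.

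Then there are an arc $E\xrightarrow{h}E'$ with $|E'|\le|E|+2o-e$ and a configuration $(E',\sigma',\alpha h)$ with the same value. The weight does not increase, and it decreases if $\cY\ne\emptyset$.
\end{lemma}

\begin{proof}
\emph{Substitution.} For $X\in\cY$ write $\sigma(X)=uwv$, where $u$ and $v$ are the first and last blocks. If there is only one block, let one of $u,v$ be $\sigma(X)$, and let the other and $w$ be empty. Use mirror image factorisations for $X$ and $\ov X$. Put $\sigma_1(X)=w$, and
\[
\tau(X)=uXv\ \text{ if }w\ne1,\qquad \tau(X)=uv\ \text{ if }w=1.
\]
On all other symbols let $\tau$ be the identity and $\sigma_1=\sigma$. Then $\sigma_1\tau=\sigma$.

With respect to $\sigma_1$, no variable in $\tau(E)$ has a seam in $G$. Indeed, for $X\in\cY$ the seams lie between blocks of $\sigma(X)$, and for $X\notin\cY$ they are unchanged. Consequently, for every word $W$ of $E$:
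\begin{quote}
$(*)$ The sequence of blocks of $\sigma(W)$ is obtained from that of $\tau(W)$ by replacing each variable $X$ with the blocks of $\sigma_1(X)$.
\end{quote}

\emph{Length.} The words of $\tau(E)$ are made of at most $|E|+2o$ nonempty pieces, each of which is a constant of $E$, a variable, or one of the words $u,v$. Each piece lies within one block. Each of the $e$ factors from $G$ in $E$ joins two adjacent pieces. So $\tau(E)$ has at most $|E|+2o-e\le K$ blocks.

\emph{The arc.} Call a word over $B$ \emph{visible} if it or its involute is a block of $\tau(E)$. Choose distinct letters $c_u\in C\setminus(B\cup\{\#\})$ for the visible words $u$, with $c_{\ov u}=\ov{c_u}$. This is possible: we need at most $K$ self-involuting letters and at most $K$ pairs, and $B\setminus A$ uses at most $K$ of each. Let $E'$ be $\tau(E)$ with each block $u$ of constants replaced by $c_u$, and put $h(c_u)=u$. Then $h(E')=\tau(E)$, so $E\xrightarrow{h}E'$ is an arc, and $|E'|$ is as claimed.

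\emph{The new solution.} Let $B'$ be the alphabet of $E'$. Define a map $f:B^*\to B'^*$ by splitting a word into blocks and replacing each block $u$ with $c_u$ if $u$ is visible, and with $\alpha(u)$ otherwise. The map $f$ commutes with the involution and sends nonempty words to nonempty words. Also $\alpha hf=\alpha$, since $\alpha$ and $h$ fix $A$.

Put $\sigma'(X)=f(\sigma_1(X))$. By $(*)$, we have $\sigma'(E')=f(\sigma(E))$, with $f$ applied to each component. Hence $\sigma'$ solves $E'$, and $\alpha h\sigma'(E')=\alpha\sigma(E)$. No occurrence of a variable was added and $h$ erases no letter, so $(E',\sigma',\alpha h)$ is a configuration with the same value. Finally, $\alpha h\sigma'(X)=\alpha\sigma_1(X)$ equals $\alpha\sigma(X)$ for $X\notin\cY$, and is shorter for $X\in\cY$.
\end{proof}

For a class $G$, let $e_G$ count the occurrences in $E$ of factors from $G$, and let $o_G$ count the occurrences of $G$-crossing variables.

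\begin{lemma}[A profitable class]\label{lem:count}
In a configuration with $|E|>15n$, some class $G$ satisfies $e_G>2o_G$.
\end{lemma}

\begin{proof}
There are at least $|E|-r\ge|E|-n$ pairs of adjacent positions in $E$, and at most $2n$ of them involve a variable. So $\sum_Ge_G>12n$. A pair $\{X,\ov X\}$ has at most three occurrences, hence at most six seams, so it is crossing for at most six classes. Thus $\sum_Go_G\le6n$, and $\sum_G(e_G-2o_G)>0$.
\end{proof}

\begin{proof}[Proof that every solution has a path]
Let $\sigma$ solve $\Einit$. Erasing the variables with $\sigma(X)=1$ gives an initial vertex $E_0$ and a configuration $(E_0,\sigma,\mathrm{id})$ of value $\sigma(\Einit)$. While the current vertex $E$ contains a variable $X$, apply Lemma~\ref{lem:step} as follows.
\begin{itemize}
\item If $|E|\le15n$, take $G=\emptyset$ and $\cY=\{X,\ov X\}$. The length grows by at most $6$, and the weight decreases.
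\item If $|E|>15n$, take $G$ from Lemma~\ref{lem:count} and let $\cY$ be the set of $G$-crossing variables. The length decreases, and the weight does not increase.
\end{itemize}
In both cases $|E|+2o-e\le K$. The pair (weight, length) decreases lexicographically, so we reach a configuration $(E_t,\sigma_t,h_1\cdots h_t)$ without variables. As $E_t$ has a solution, it is final. The value has not changed, so $\sigma(\Einit)=h_1\cdots h_t(E_t)$.
\end{proof}

This completes the proofs of Propositions~\ref{prop:paths} and~\ref{prop:main}, and of Theorem~\ref{thm:free}.

\section{Proof of Theorem~\ref{thm:prod}}\label{sec:prod}

Proposition~\ref{prop:main} already allows self-involuting letters and arbitrary finite monoids. Only the preprocessing changes.

\subsection{Free products}\label{sec:products}

The generating set $A$ of $\F$ consists of the bases of the free group factors and their inverses, the nonidentity elements of the finite factors, and the letters of the free monoid factors. The first two kinds are \emph{group letters}, and for them $\ov a=a^{-1}$. The multiplication tables of the finite factors are part of the input.

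A word is \emph{reduced} if it has no factor $ab$ in which $a,b$ are mutually inverse group letters or belong to the same finite factor. By the normal form for free products, each element of $\F$ is represented by exactly one reduced word. The monoid $T_{\mathrm{red}}$ of Section~\ref{sec:pre}, defined with this meaning of ``reduced'', recognises these words.

Every rational subset of $\F$ can be expressed by constraints of the form used in Theorem~\ref{thm:prod}. The argument is due to Benois \cite{Ben}. Take a finite automaton over $A$ for the subset. Whenever a nonreduced word $ab$ can be read from one state to another, add a transition between them labelled by its reduced form, which lies in $A\cup\{1\}$. This process stops and does not change the image in $\F$. The accepted language is then closed under reduction, so the reduced words of the subset form a regular language.

\begin{lemma}\label{lem:triangle}
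Reduced words $x,y,z$ satisfy $x=yz$ in $\F$ if and only if
\[
y=PbR,\qquad z=\ov RcQ,\qquad x=PaQ
\]
as words, for some $P,Q\in A^*$, some word $R$ of group letters, and some $a,b,c\in A\cup\{1\}$ with $a=bc$ in $\F$.
\end{lemma}

\begin{proof}
The condition is sufficient because $R\ov R=1$ in $\F$. Conversely, write $y=y'R$ and $z=\ov Rz'$, with $R$ a longest possible word of group letters. If $y'z'$ is reduced, then it equals $x$, and we take $a=b=c=1$. Otherwise $y'=Pb$ and $z'=cQ$, where $b,c$ are letters and $bc$ is not reduced. By maximality of $R$, they lie in the same finite factor and $a=bc\neq1$. Then $PaQ$ is reduced, so it equals $x$.
\end{proof}

\subsection{From $\F$ to the free monoid with involution}\label{sec:reduction}

We build a system of word equations from $\Phi$ by making the following choices.
\begin{enumerate}
\item Choose truth values for the atoms that make $\Phi$ true.
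\item For each side $U=x_1\cdots x_l$ of an equation, introduce variables $Y_0,\dots,Y_l$, write $Y_U=Y_l$, and add $Y_0=1$. For each product $Y_i=Y_{i-1}x_i$, choose $a,b,c$ as in Lemma~\ref{lem:triangle} and add its three word equations, with fresh variables $P,Q,R$.
\item For each equation $U=V$ chosen to be true, add $Y_U=Y_V$. For each one chosen to be false, equate $(Y_U,Y_V)$ with one of
\[
(PbQ,\,PcQ'),\qquad(PbQ,\,P),\qquad(P,\,PbQ).
\]
Here $P,Q,Q'$ are fresh variables and $b,c$ are chosen letters, with $b\ne c$ in the first case.
\end{enumerate}
The test requires that the variables of $\Omega$ and all $Y_i$ have reduced values, that each $R$ consists of group letters, and that each constraint has its chosen truth value. It uses the monoid $T=N\times T_{\mathrm{red}}\times\{0,1\}$, whose last component is multiplicative and sends exactly the group letters to $1$.

By Lemma~\ref{lem:triangle}, a solution that passes the test assigns to $Y_U$ the reduced form of $\sigma(U)$. The three forms in item~3 describe exactly the pairs of different words. So every atom has its chosen truth value, and $\Phi$ holds. Conversely, every solution of $\Phi$ in reduced words extends to such a solution for suitable choices, again by Lemma~\ref{lem:triangle}.

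Each system has size $O(n)$, and the choices take $O(n\log n)$ bits. Apply Proposition~\ref{prop:main} to each system in turn, with a common alphabet $C$, and output the disjoint union of the automata, tagging states with the choices. Elements of $T$ take $O(\log n+\log|N|)$ bits. This proves Theorem~\ref{thm:prod}.\qed

\subsection{Very large constraint monoids}

This supplement is not needed for Theorems~\ref{thm:free} and~\ref{thm:prod}. If words containing nonterminals are discarded, the elements of $N$ can be stored in the letters instead of the states.

\begin{proposition}\label{prop:large}
For every $N$, an NFA $\cA'$ with $\Sol(\Phi)=\{\varphi(\#)\mid\varphi\in L(\cA')\}\cap(A\cup\{\#\})^*$ can be computed in space $O(n\log n+(|A|+|\Omega|)\log|N|)$, which is quasi-linear in $\|\Phi\|$.
\end{proposition}

\begin{proof}
Run the construction of Section~\ref{sec:reduction} without the factor $N$ and without testing the constraints. Add $\Omega$ to $C$ as new letters. Replace each last transition by a path to a new \emph{exit} state, whose label sends $X$ to $W_{i(X)}$ for all $X\in\Omega$. This label is a product of maps $X\mapsto cX$ and $X\mapsto1$. The labels $\varphi$ of paths from initial states to exits now give exactly the assignments $X\mapsto\varphi(X)$ in reduced words under which the equations have their chosen truth values.

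In $h_0$ and $g_j$, no moved letter occurs in the image of another moved letter. After subdividing transitions, every label other than the identity therefore moves a single letter, $c\mapsto c_1\cdots c_l$ with $l\le3$.

Pass to the alphabet $A\cup\{\#,\bot\}\cup(C\times N\times\{0,1\})$, and make three changes. Letters not mentioned are fixed.
\begin{itemize}
\item Replace a label $c\mapsto c_1\cdots c_l$ by one label for each $(m_1,\dots,m_l)\in N^l$. It sends $(c,m,\varepsilon)$ to $(c_1,m_1,\varepsilon)\cdots(c_l,m_l,\varepsilon)$ if $m=m_1\cdots m_l$, and to $\bot$ otherwise.
\item Add a new, unique initial state with transitions to the old initial states. Their label sends $(a,\rho(a),\varepsilon)$ to $a^\varepsilon$ for $a\in A$, and all other triples to $\bot$.
\item For each exit and each $(m_X)\in N^\Omega$ that gives the constraints their chosen truth values, add a transition to the final state with label
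\[
\#\mapsto(X_1,m_{X_1},1)\#\cdots\#(X_k,m_{X_k},1)\prod_{X\in\Omega}(X,m_X,0).
\]
\end{itemize}
Suppose an accepting path produces no $\bot$. Induction along the path shows that each triple $(c,m,\varepsilon)$ that appears is eventually replaced by $w^\varepsilon$, where $w$ is the word derived from $c$ on the underlying old path, and $\rho(w)=m$. Thus $m_X=\rho\varphi(X)$ for all $X$, and the output lies in $\Sol(\Phi)$. Conversely, given the old path of a solution, annotate each letter that appears with the $\rho$-value of the word derived from it. Then no $\bot$ is produced.

States take $O(n\log n)$ bits. Each label can be printed letter by letter while storing $|\Omega|+O(1)$ elements of $N$.
\end{proof}

\end{document}
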